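\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\hn{\mathbb{R}^n_+}
\def\B{\mathbb{B}}
\def\eps{\varepsilon}
\def\cY{\mathcal{Y}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{Sign-changing solutions to Escobar's problem on manifolds without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar's extension of the Riemann mapping theorem asks for a scalar-flat conformal metric with constant mean curvature on the boundary. We show that the associated critical problem has sign-changing solutions of arbitrarily large energy on every positive compact manifold with boundary of dimension $3$, $4$ or $5$. No symmetry or genericity is assumed. We also cover manifolds of higher dimension whose boundary is sufficiently flat.

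The method allows a constant scalar curvature of any sign. In particular, in every dimension $n\geq3$, it determines exactly which of the model problems on the half-space have sign-changing solutions.

The proof combines a finite-dimensional reduction, uniform in the number of bubbles, with a Borsuk--Ulam argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq3$ with nonempty boundary. We consider the critical problem
\begin{equation}\label{P}
\begin{cases}
L_gu=a|u|^{p-2}u&\text{in }M,\\
B_gu=b|u|^{q-2}u&\text{on }\partial M,
\end{cases}
\qquad p:=\frac{2n}{n-2},\quad q:=\frac{2(n-1)}{n-2},
\end{equation}
where $a,b\in\R$, $L_g:=-\Delta_g+\frac{n-2}{4(n-1)}R_g$ and $B_g:=\partial_\nu+\frac{n-2}2h_g$. Here $R_g$ is the scalar curvature, $h_g$ is the mean curvature and $\nu$ is the outward normal. The solutions are the critical points of the energy
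$$J(u)=J_g(u):=\frac12Q_g(u)-\frac ap\int_M|u|^p-\frac bq\int_{\partial M}|u|^q,$$
where $Q_g$ is the quadratic form of $(L_g,B_g)$. The manifold is \emph{positive} if $Q_g$ is positive definite.

If $u$ is a positive solution, then $u^{p-2}g$ has constant scalar curvature and constant boundary mean curvature. The case $a=0$, $b>0$ is Escobar's generalization of the Riemann mapping theorem \cite{e}; see also \cite{al,m1,m2}. For $a>0$ we refer to \cite{hl,crs}, and for $a<0$ to \cite{cmr}. The model problem is
\begin{equation}\label{H}
-\Delta u=a|u|^{p-2}u\ \text{ in }\hn,\qquad -\partial_nu=b|u|^{q-2}u\ \text{ on }\partial\hn,\qquad u\in D^{1,2}(\hn).
\end{equation}
Whenever
\begin{equation}\label{ab}
a>0\qquad\text{or}\qquad b>\sqrt{\tfrac{n-2}{n}|a|},
\end{equation}
it is solved by the \emph{bubble}
$$U(x):=\Big(|x'|^2+\big(x_n+\tfrac b{n-2}\big)^2+\tfrac a{n(n-2)}\Big)^{-\frac{n-2}2},\qquad x=(x',x_n),$$
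whose energy we denote by $\mu_\infty$. The bubble represents a spherical cap, a Euclidean ball or a hyperbolic ball, according to the sign of $a$.

Much less is known about sign-changing solutions. Symmetries yield infinitely many for the Yamabe equation on the sphere \cite{d,dmpp}. For \eqref{H} with $a=0$ and $n\geq4$ this was done by Almaraz and Wang \cite{aw}; see \cite{gm,poly} for the related fractional equation. For $a>0$, Clapp, Pellacci and Pistoia \cite{cap} obtained infinitely many solutions of \eqref{H} when $b\geq0$ and $n=5$ or $n\geq7$, and when $b=0$ and $n\geq5$. They left open the case of a general $b<0$.

On manifolds without symmetries, the known results are modeled on the work of Ammann and Humbert \cite{ah} and give \emph{one} sign-changing solution in high dimensions. See \cite{hls} for $a=0$, and \cite{hp,cpp1,cpp2} for $a>0$. We are not aware of any result in the literature that gives infinitely many on a general manifold with boundary. We prove the following.

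\begin{theorem}\label{thm:escobar}
Let $a=0$ and $b>0$, and let $M$ be positive. Assume one of the following:
\begin{itemize}
\item[$(i)$] $3\leq n\leq5$;
\item[$(ii)$] $6\leq n\leq9$, $\partial M$ is umbilic, and the Weyl tensor of $M$ is nonzero at some point of $\partial M$;
\item[$(iii)$] $M$ is locally conformally flat and $\partial M$ is umbilic.
\end{itemize}
Then \eqref{P} has a sequence of sign-changing solutions whose energies tend to infinity.
\end{theorem}

For example, this applies to every smooth bounded convex domain in $\R^3$, $\R^4$ or $\R^5$. It follows from a result that holds for all $a$ and $b$ satisfying \eqref{ab}.

We call a component $\Sigma$ of $\partial M$ \emph{flat of order $s$} if the following holds. On a ball of fixed radius around each $\xi\in\Sigma$ there is a metric $g_\xi=\lambda_\xi^{p-2}g$, depending smoothly on $\xi$, such that $\lambda_\xi(\xi)=1$ and $g_\xi=g_0+O(|x|^s)$ in its Fermi coordinates at $\xi$. Here $g_0$ is the Euclidean metric. Our geometric assumption is:
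\begin{itemize}
\item[$(F)$] Some component $\Sigma$ of $\partial M$ is flat of an integer order $s>\frac{n-2}4$.
\end{itemize}
It always holds if $n\leq5$, with $s=1$. It holds with $s=2$ if $n\leq9$ and $\Sigma$ is umbilic, because a conformal change makes $\Sigma$ totally geodesic. It holds for every $n$ if $\Sigma$ is umbilic and has a locally conformally flat neighborhood. In that case one takes the conformal chart onto a half-ball, normalized by $\lambda_\xi(\xi)=1$ and $\nabla_\Sigma\lambda_\xi(\xi)=0$.

We also need a positive solution, of one of two kinds.
\begin{itemize}
\item[$(P_1)$] Problem \eqref{P} has a nondegenerate positive solution.
\item[$(P_2)$] $a\geq0$, $M$ is positive, and the set $\cK$ of positive solutions with energy $\mu:=\inf\{J(u):u\neq0,\ J'(u)u=0\}$ is nonempty and compact in $H^1(M)$.
\end{itemize}
For $a\geq0$ and $M$ positive, $(P_2)$ follows from the usual existence criterion $\mu<\mu_\infty$ of \cite{e,hl}, since the Palais--Smale condition holds below $\mu_\infty$. The solutions in $\cK$ may be degenerate.

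\begin{theorem}\label{thm:main}
Assume \eqref{ab}, $(F)$, and either $(P_1)$ or $(P_2)$. Then \eqref{P} has a sequence of solutions that change sign on $\Sigma$ and whose energies tend to infinity. They are uniformly bounded above and converge in $L^1(M)$ to a positive solution.
\end{theorem}

For the model problem we get a complete answer.

\begin{theorem}\label{thm:model}
Let $n\geq3$ and $a,b\in\R$. If \eqref{ab} holds, then \eqref{H} has sign-changing solutions of arbitrarily large energy. Otherwise its only solution is $u=0$.
\end{theorem}

We now describe the proof. We subtract $k$ bubbles, centered on $\Sigma$, from a positive solution $w$. A bubble of width $\delta$ raises the energy by about $\delta^{(n-2)/2}$ through its interaction with $w$, and $(F)$ makes the effect of the curvature negligible in comparison. The interaction among the bubbles lowers the energy. A Borsuk--Ulam argument gives a linking in which one of the two sets consists of equal bubbles lying on a curve. There the mutual interaction is so strong that the minimax level is very small.

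Since the sign-changing solutions of \eqref{H} are not classified, the loss of compactness of $J$ cannot be described by multiples of $\mu_\infty$. So we carry out the minimax inside a finite-dimensional family. The main points are a reduction valid for any number of bubbles of arbitrary relative sizes, and a flow that respects its range of validity.

Several ingredients come from earlier work. A positive solution with a ring of negative bubbles appears on the sphere in \cite{dmpp}, and the strength of the interaction among many bubbles goes back to Bahri and Coron \cite{bc}. The binary-tree form of the Borsuk--Ulam theorem is Gromov's \cite{g}; see also \cite{me}. Wang and Zhang \cite{wz} recently used the linking between such trees and collinear configurations to find positive solutions of the critical Neumann problem, where the loss of compactness is known. Weighted supremum norms are used as in \cite{wy}, and degenerate positive solutions are handled as in \cite{br,rv}.

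Our method does not reach a nonumbilic boundary component when $n\geq6$, because the curvature is then no longer negligible. We leave that case open.

Section \ref{sec:setting} contains the setting. In Section \ref{sec:aux} we solve an auxiliary problem, and in Section \ref{sec:energy} we study the reduced energy. The theorems are proved in Section \ref{sec:proof}.

\section{The variational setting}\label{sec:setting}

Until the end of the proof of Theorem \ref{thm:main} we assume its hypotheses. Set $\alpha:=\frac{n-2}2$ and
\begin{gather*}
M_0:=M,\quad M_1:=\partial M,\quad L_0:=L_g,\quad L_1:=B_g,\quad p_0:=p,\quad p_1:=q,\\
f_0(u):=a|u|^{p-2}u,\qquad f_1(u):=b|u|^{q-2}u.
\end{gather*}
Then \eqref{P} reads $L_iu=f_i(u)$ on $M_i$ for $i=0,1$. Weak solutions are of class $C^2$ up to the boundary \cite{ch}. For a symmetric tensor $\theta$ we write
$$\cS_g(u)[\theta]:=\frac{d}{dt}\Big|_{t=0}J_{g+t\theta}(u).$$
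Let $Z_0:=-\alpha U-x\cdot\nabla U$ and $Z_\beta:=-\partial_\beta U$ for $1\leq\beta\leq n-1$.

The metric $U^{p-2}g_0$ has constant curvature $K:=\frac{4a}{n(n-2)}$. It turns $\overline{\hn}\cup\{\infty\}$ into a geodesic ball $\B$, whose radius $R_0$ satisfies $\sn'(R_0)/\sn(R_0)=\frac{2b}{n-2}$. Here $\sn''=-K\sn$, $\sn(0)=0$ and $\sn'(0)=1$. On $\B$ the bubble becomes the constant solution $1$.

\begin{lemma}\label{lem:bubble}
\begin{itemize}
\item[$(a)$] Every solution $\psi$ of the linearization of \eqref{H} at $U$ with $|\psi|\leq C(1+|x|)^{-\alpha}$ lies in the span of $Z_0,\dots,Z_{n-1}$. On $\B$, the corresponding functions $\psi/U$ are odd.
\item[$(b)$] $\mu_\infty>0$.
\item[$(c)$] $\cS_{g_0}(U)[\theta]=0$ for every smooth $\theta$ with compact support in $\overline{\hn}$. The same holds for the dilations and tangential translations of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
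$(a):$ The function $\varphi=\psi/U$ solves $-\Delta\varphi=nK\varphi$ in $\B$ and $\partial_\nu\varphi=\frac{\sn'(R_0)}{\sn(R_0)}\varphi$ on $\partial\B$. At distance $r$ from the point $\infty$ it is $O(r^{-\alpha})=o(r^{2-n})$, so that singularity is removable.

Expand $\varphi$ in spherical harmonics. In degree $1$ the regular radial solution is $\sn$, and it satisfies the boundary condition. In degree $0$ it is $\sn'$, which does not, because $(\sn')^2+K\sn^2=1$. In higher degree, Sturm comparison shows that the quotient of the regular solution by $\sn$ has positive derivative, so the boundary condition fails. Hence the kernel is odd and has dimension $n$.

$(b):$ We have $\mu_\infty=\frac an|\B|+\frac b{2(n-1)}|\partial\B|$. Differentiating in $R_0$ with $K$ fixed gives
$$\mu_\infty=\frac{(n-2)^2}{4(n-1)}\,|\mathbb S^{n-1}|\int_0^{R_0}\sn^{n-3}>0.$$

$(c):$ By conformal covariance it suffices to consider the function $1$ on $\B$. Its energy is a linear combination of the Einstein--Hilbert action with its boundary term, the volume and the boundary area. As $\B$ is Einstein with umbilic boundary, the first variation has the form $C'\int_\B\operatorname{tr}\theta+C''\int_{\partial\B}\operatorname{tr}_{\partial\B}\theta$ with constants $C',C''$. It vanishes for all conformal $\theta$, because $1$ is a solution. So $C'=C''=0$.
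\end{proof}

Next, we embed the positive solutions in a finite-dimensional family. Given a finite-dimensional space $E$ of smooth functions, let $E_w:=\{e\in E:\int_Mew=0\}$, and let $\pi_w$ be the $L^2(M)$-projection onto $E_w$.

\begin{lemma}\label{lem:Y}
There are such a space $E$, numbers $\mu$ and $\varrho>0$, and a finite-dimensional manifold $\cY$, relatively compact among the positive functions in $C^2(M)$, with the following properties.
\begin{itemize}
\item[$(a)$] Each $w\in\cY$ satisfies $L_0w-f_0(w)=:e_w\in E_w$ and $L_1w=f_1(w)$. The map $\pi_w:T_w\cY\to E_w$ is an isomorphism.
\item[$(b)$] If $w\in\overline\cY$, $L_0\phi-f_0'(w)\phi\in E_w$, $L_1\phi=f_1'(w)\phi$ and $\pi_w\phi=0$, then $\phi=0$.
\item[$(c)$] $J:\cY\to[\mu,\mu+\varrho)$ is proper, and $J(w_0)=\mu$ for some $w_0\in\cY$. Moreover, $e_w=0$ if and only if $J(w)=\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $(P_1)$, take $E=\{0\}$ and $\cY=\{w_0\}$, where $w_0$ is the given solution.

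Assume $(P_2)$. By elliptic regularity, $\cK$ is compact in $C^{2,\gamma}(M)$. For $w\in\cK$,
$$J''(w)[w,w]=(2-q)Q_g(w)-(p-q)a\int_Mw^p<0.$$
Let $E$ be spanned by the first eigenfunctions of $L_g$ with boundary condition $B_ge=0$. Take so many that $J''(w)$ is positive definite on $E^\perp$ for all $w\in\cK$. Then $J''(w)$ is nondegenerate on $\ker\pi_w=\R w\oplus E^\perp$. This is $(b)$ for $w\in\cK$, and it persists nearby.

The nonlinearities are analytic on positive functions. By the implicit function theorem, the equations in $(a)$ define near $\cK$ an analytic manifold whose tangent spaces are as stated. Its points satisfy $J'(w)w=0$. So $J\geq\mu$ on it, with equality exactly on $\cK$. By the \L ojasiewicz inequality, its critical points near $\cK$ have energy $\mu$. Intersect a relatively compact neighborhood of $\cK$ in this manifold with $\{J<\mu+\varrho\}$, for $\varrho$ small, to obtain $\cY$.
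\end{proof}

Fix constants with $0<w_-\leq w\leq w_+$ for all $w\in\cY$, and set $\Lambda:=4w_+$. A \emph{configuration} $z=(w,\xi,m)$ consists of $w\in\cY$, distinct points $\xi_1,\dots,\xi_k\in\Sigma$ and \emph{masses} $m_j=\delta_j^\alpha>0$. With $d$ the distance in $M$, set
$$A:=\sum_jm_j,\qquad P_j:=\sum_{l\neq j}m_l\,d(\xi_j,\xi_l)^{2-n}.$$
We call $z$ \emph{admissible} if $\max_jP_j<4\Lambda$, and we consider only admissible configurations with $A$ small. The positive constants $c,C$ do not depend on $k$ or $z$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $A\to0$, \emph{uniformly in $k$, $z$ and $j$}.

Let $x$ be the Fermi coordinates of $g_{\xi_j}$ at $\xi_j$, and let $\chi_0$ be a fixed radial cut-off function equal to $1$ near $0$. Define
\begin{gather*}
U_\delta(x):=\delta^{-\alpha}U(x/\delta),\qquad U_j:=\lambda_{\xi_j}\chi_0(x)U_{\delta_j}(x),\qquad W:=w-\sum_jU_j,\\
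t_j:=\delta_j+d(\cdot,\xi_j),\qquad V_j:=m_jt_j^{2-n}.
\end{gather*}
Then $0\leq U_j\leq CV_j$, and $U_j\geq cV_j$ near $\xi_j$. Conformal covariance and $(F)$ give
\begin{equation}\label{eq:err}
|L_iU_j-f_i(U_j)|\leq Ct_j^{s+i-2}V_j\qquad\text{on }M_i.
\end{equation}
Set $\sigma:=\frac14$, so that $\sigma<\alpha$ and $\sigma<2s-\alpha$. Our weights are
$$\omega_j:=\min\big\{\delta_j^{\sigma/2}V_j^{1/2},\ t_j^\sigma V_j\big\},\qquad \omega:=\sum_j\omega_j,\qquad \omega^{(i)}:=\sum_jt_j^{i-2}\omega_j.$$
The first term in the minimum is the smaller one exactly when $t_j\leq\sqrt{\delta_j}$. Let $D_j$ be the ball with center $\xi_j$ and radius $\frac14(4\Lambda)^{-1/(n-2)}\sqrt{\delta_j}$.

\begin{lemma}\label{lem:weights}
\begin{itemize}
\item[$(a)$] The balls $D_j$ are disjoint. On $D_j$ we have $V_j\geq c$, $\omega_j=o(V_j)$, $t_l\geq c\sqrt{\delta_j}$ for $l\neq j$, and
$$\sum_{l\neq j}V_l\leq C,\qquad\sum_{l\neq j}\omega_l=o(1).$$
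Outside $\bigcup_jD_j$ we have $\sum_lV_l\leq C$ and $\omega=o(1)$.
\item[$(b)$] $t_j^sV_j\leq C\omega_j$ and $\omega_j\geq cm_j$ on $M$. Outside $D_j$, $V_j\leq Ct_j^{i-2}\omega_j$. On $D_j$, $V_j^{p_i-2}\leq(\delta_j/t_j)\,t_j^{i-2}$ and $\delta_j/t_j=o(\omega_j)$.
\item[$(c)$] $\int_{M_i}t_j^{i-2}\omega_j\leq Cm_j$, \ $\int_{M_i}t_j^{i-2}V_j\leq Cm_j|\log\delta_j|$, \ and \ $\int_{M_i}t_j^{i-2}\omega_j^2=o(m_j)$.
\item[$(d)$] For $y\in M$ and $r>0$,
$$\int_{M_i}d(y,\cdot)^{2-n}\omega^{(i)}\leq C\omega(y),\qquad\int_{M_i\cap\{d(y,\cdot)<r\}}d(y,\cdot)^{2-n}\omega\leq Cr\,\omega(y).$$
\end{itemize}
\end{lemma}

\begin{proof}
$(a):$ Admissibility gives $d(\xi_j,\xi_l)\geq(4\Lambda)^{-1/(n-2)}\max\{\sqrt{\delta_j},\sqrt{\delta_l}\}$. If $\xi_j$ is a center nearest to $y$, then $d(y,\xi_l)\geq\frac12d(\xi_j,\xi_l)$, so $\sum_{l\neq j}V_l(y)\leq2^{n-2}P_j$. Also, $V_j\leq C$ outside $D_j$. Finally, if a sum of some of the $V_l$ is at most $C$ at a point, then the corresponding sum of the $t_l^\sigma V_l$ is at most $Cr^\sigma+CAr^{2-n}$ for every $r>0$. Hence it is $o(1)$.

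$(b):$ On each side of $t_j=\sqrt{\delta_j}$, every expression is a power of $t_j$. It suffices to compare them at $t_j=\delta_j$, $t_j=\sqrt{\delta_j}$ and $t_j=1$.

$(c):$ The first two bounds follow by integration. The third follows from the second, since $\omega_j^2\leq\delta_j^\sigma V_j$.

$(d):$ For $0<\gamma<n-2$ one has the standard bound $\int_{M_i}d(y,\cdot)^{2-n}t_j^{i-2-\gamma}\leq Ct_j(y)^{-\gamma}$. Taking $\gamma=\alpha$ and $\gamma=n-2-\sigma$, and adding over $j$, we get the first inequality. For the second, fix $j$. If $t_j(y)\leq2r$, then $\omega_j\leq Cr\,t_j^{i-2}\omega_j$ on the domain of integration, and the previous bound applies. Otherwise $\omega_j\leq C\omega_j(y)$ there.
\end{proof}

\section{An auxiliary problem}\label{sec:aux}

Fix a nontrivial $O(n-1)$-invariant function $\chi_1\geq0$, smooth and with compact support in the open unit half-ball. Set $\zeta_\beta:=\chi_1Z_\beta/\int\chi_1Z_\beta^2$. By parity, the matrix $(\int\zeta_\beta Z_\gamma)$ is the identity. Define
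$$\zeta_{j\beta}:=\delta_j^{-\alpha-2}\zeta_\beta(x/\delta_j),\qquad\ell_{j\beta}(u):=\int_M\zeta_{j\beta}u,\qquad\rho_j:=\delta_j^{\sigma/2}m_j^{1/2}.$$
Note that $m_j=o(\rho_j)$. We look for $u\in H^1(M)\cap C(M)$, numbers $c_{j\beta}$ and $e\in E_w$ such that
\begin{equation}\label{aux}
\begin{cases}
L_0u=f_0(u)+\sum_{j,\beta}c_{j\beta}\zeta_{j\beta}+e,\qquad L_1u=f_1(u),\\
\pi_wu=0,\qquad\ell_{j\beta}(u+U_j)=0\quad\text{for all }j,\beta.
\end{cases}
\end{equation}
A rotation of the Fermi coordinates leaves this problem unchanged. We use the norms
$$\|\phi\|_*:=\sup_M\frac{|\phi|}{\omega},\qquad\|H\|_{**}:=\sum_{i=0,1}\sup_{M_i}\frac{|H_i|}{\omega^{(i)}}\quad\text{for }H=(H_0,H_1).$$

\begin{lemma}\label{lem:linear}
If $A$ is small enough, then for all bounded $H$, all $y_{j\beta}\in\R$ and all $y\in E_w$, the problem
$$\begin{cases}
L_0\phi-f_0'(W)\phi=H_0+\sum c_{j\beta}\zeta_{j\beta}+e,\qquad L_1\phi-f_1'(W)\phi=H_1,\\
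\pi_w\phi=y,\qquad\ell_{j\beta}(\phi)=y_{j\beta},\qquad e\in E_w
\end{cases}$$
has a unique solution $(\phi,c_{j\beta},e)$. It satisfies
$$\|\phi\|_*+\max_{j,\beta}\frac{|c_{j\beta}|}{\rho_j}+\frac{|e|}A\leq C\Big(\|H\|_{**}+\max_{j,\beta}\frac{|y_{j\beta}|}{\rho_j}+\frac{|y|}A\Big).$$
\end{lemma}

\begin{proof}
By the Fredholm alternative, it suffices to prove the estimate. Suppose that, along a sequence, $A\to0$, $w\to w_\infty$, the left-hand side equals $1$ and the bracket tends to $0$. The number $k$ may vary along the sequence.

\underline{Step 1}: \emph{The cores.} Choose any sequence of indices $j$, and set $\psi(x):=m_j\rho_j^{-1}\phi(\delta_jx)$. By Lemma \ref{lem:weights}$(a)$, a subsequence converges locally uniformly. The limit satisfies $|\psi|\leq C(1+|x|)^{-\alpha}$ and $\int\zeta_\beta\psi=0$. It solves the linearization of \eqref{H} at $U$ with interior source $\sum_\beta\bar c_\beta\zeta_\beta$, where $\bar c_\beta=\lim c_{j\beta}/\rho_j$.

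Test this equation with $Z_\gamma$, cut off at radius $R$. The error is $O(R^{-\alpha})$, so $\bar c_\gamma=0$. Lemma \ref{lem:bubble}$(a)$ now gives $\psi=0$. As the indices were arbitrary,
$$\max_{j,\beta}\frac{|c_{j\beta}|}{\rho_j}\to0\qquad\text{and}\qquad\max_j\sup_{t_j\leq R\delta_j}\frac{|\phi|}{\omega_j}\to0\quad\text{for every }R.$$
In particular $\|(\sum c_{j\beta}\zeta_{j\beta},0)\|_{**}\to0$. On $D_j\cap\{t_j\geq R\delta_j\}$, Lemma \ref{lem:weights}$(a),(b)$ gives
$$|f_i'(W)\phi|\leq CV_j^{p_i-2}(\omega_j+o(1))\leq(CR^{-1}+o(1))\,t_j^{i-2}\omega_j.$$
So the restriction of $(f_0'(W)\phi,f_1'(W)\phi)$ to $\bigcup D_j$ also tends to $0$ in the norm $\|\cdot\|_{**}$.

\underline{Step 2}: \emph{The exterior.} Fix $C_0$ such that $(L_0+C_0,L_1)$ is coercive. Its Green function $G$ is continuous off the diagonal and satisfies $|G|\leq Cd^{2-n}$. By Step 1,
\begin{equation}\label{eq:green}
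\phi=\int_{M_0}G\,(K_0\phi+e+\widetilde H_0)+\int_{M_1}G\,(K_1\phi+\widetilde H_1),\qquad\|\widetilde H\|_{**}\to0.
\end{equation}
The functions $K_0$ and $K_1$ are uniformly bounded. They converge in measure to $C_0+f_0'(w_\infty)$ and $f_1'(w_\infty)$, respectively, because $\int_{M_i}\sum_lV_l\leq CA$.

Since $\omega\leq\sum m_jt_j^{\sigma+2-n}$, the functions $\phi/A$ are bounded in $L^{r_0}(M_0)$ and $L^{r_0}(M_1)$ for some $r_0>1$. By Lemma \ref{lem:weights}$(c)$, $\widetilde H_i/A\to0$ in $L^1(M_i)$. Divide \eqref{eq:green} by $A$ and take weak limits. The limit of $\phi/A$ is regular by bootstrapping, and it satisfies the hypotheses of Lemma \ref{lem:Y}$(b)$. Hence $e/A\to0$ and $K_i\phi/A\rightharpoonup0$.

Now split $G$, by a continuous cut-off, into a part supported in $\{d<r\}$ and a continuous remainder. By Lemma \ref{lem:weights}$(d)$, the first part applied to $K_i\phi$ is at most $Cr\omega$. By weak convergence, the second is $o(A)$ uniformly on $M$. Since $\omega\geq cA$, \eqref{eq:green} yields $\|\phi\|_*\leq Cr+o(1)$ for every $r>0$. This contradicts our normalization.
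\end{proof}

\begin{proposition}\label{prop:aux}
There is $C_1$ such that, for $A$ small, \eqref{aux} has exactly one solution $u_z=W+\phi$ with $\|\phi\|_*\leq2C_1$. It satisfies $\|\phi\|_*\leq C_1$, $|c_{j\beta}|\leq C\rho_j$ and $|e-e_w|\leq CA$. For each $k$, the map $z\mapsto u_z\in H^1(M)$ is of class $C^1$ and is invariant under permutations of the bubbles.
\end{proposition}

\begin{proof}
On $D_j$ we have $W=-U_j+O(1)$, and outside $\bigcup D_j$ we have $|W|\leq C$. Therefore
$$\Big|f_i(W)-f_i(w)+\sum_lf_i(U_l)\Big|\leq\begin{cases}CV_j^{p_i-2}&\text{on }D_j,\\ C\sum_lV_l&\text{outside }\bigcup D_j.\end{cases}$$
By \eqref{eq:err} and Lemma \ref{lem:weights}$(b)$, the error $(L_0W-f_0(W)-e_w,\,L_1W-f_1(W))$ is bounded in the norm $\|\cdot\|_{**}$. The constraints in \eqref{aux} prescribe $\pi_w\phi=O(A)$ and $\ell_{j\beta}(\phi)=O(m_j)$.

If $\|\phi\|_*\leq2C_1$, then $\phi=o(V_j)$ on $D_j$ and $\phi=o(1)$ elsewhere. As $f_i'$ is continuous and homogeneous, $f_i'(W+\phi)-f_i'(W)$ is $o(V_j^{p_i-2})$ on $D_j$ and $o(1)$ elsewhere. So, on this ball, the map
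$$\phi\mapsto\big(f_i(W+\phi)-f_i(W)-f_i'(W)\phi\big)_{i=0,1}$$
has Lipschitz constant $o(1)$ from $\|\cdot\|_*$ to $\|\cdot\|_{**}$. Lemma \ref{lem:linear} and the contraction principle give existence, uniqueness and the bounds. The linearization at $u_z$ is invertible for the same reason, so the implicit function theorem gives the regularity in $z$. The invariance follows from uniqueness.
\end{proof}

\section{The reduced energy}\label{sec:energy}

Set $F(z):=J(u_z)-k\mu_\infty-\mu$ and $\kappa:=\alpha|\mathbb S^{n-1}|$. The next estimate holds for each bubble separately, however small it is compared with the others.

\begin{lemma}\label{lem:mult}
$c_{j0}=-\alpha\kappa m_j\big(w(\xi_j)-P_j\big)+o(m_j)$, and $c_{j\beta}=o(m_j)$ for $\beta\geq1$.
\end{lemma}

\begin{proof}
We drop the index $j$ from $\xi,\delta,m,t,V$, and work in the Fermi coordinates of $g_\xi$. Let $R:=\delta^{\frac12+\frac\sigma{4\alpha}}$. Then $\delta\ll R\ll\sqrt\delta$. Moreover, $V\geq c\delta^{-\sigma/2}$ for $|x|\leq2R$, and $\omega_j\leq C\delta^{\sigma/4}$ for $|x|\geq R$.

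For $|x|\leq2R$ and $l\neq j$, put $d_l:=d(\xi,\xi_l)$. Then $U_l=m_ld_l^{2-n}(1+o(1)+O(d_l))$. As in Lemma \ref{lem:weights}$(a)$, $\sum_{l\neq j}m_ld_l^{3-n}=o(1)$. Hence, for $|x|\leq2R$,
\begin{equation}\label{eq:v}
v:=u_z/\lambda_\xi+U_\delta=w(\xi)-P_j+o(1)+O(\omega_j),\qquad\text{and so}\qquad v^2=o(V).
\end{equation}
Let $\eta$ be a standard radial cut-off function, equal to $1$ for $|x|\leq R$ and to $0$ for $|x|\geq2R$. Set $Z:=\delta^{-\alpha}Z_\gamma(x/\delta)$. Testing \eqref{aux} with $\lambda_\xi\eta Z$, we get
\begin{equation}\label{eq:test}
c_{j\gamma}+o(1)\sum_\beta|c_{j\beta}|+o(m)=J_{g_\xi}'(v-U_\delta)[\eta Z]=-J'_{g_\xi}(U_\delta)[\eta Z]+J''_{g_\xi}(U_\delta)[v,\eta Z]+\mathcal R.
\end{equation}
Since $|v|\leq U_\delta/2$ on the support of $\eta$, the remainder satisfies
$$|\mathcal R|\leq C\sum_i\int_{M_i\cap\{|x|\leq2R\}}V^{p_i-2}v^2=o(1)\sum_i\int_{M_i}V^{p_i-1}=o(m).$$

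Consider the first term on the right of \eqref{eq:test}. Let $\theta:=\chi_0(g_\xi-g_0)$, a tensor on the half-space, and set $\varphi(\tau):=J'_{g_0+\tau\theta}(U_\delta)[Z]$. The bound \eqref{eq:err} also holds for $U_\delta$ in the metric $g_0+\theta$. So Lemma \ref{lem:weights}$(b),(c)$ gives
$$|J'_{g_\xi}(U_\delta)[\eta Z]-\varphi(1)|\leq C\sum_i\int_{M_i\cap\{t\geq cR\}}t^{i-2}\omega_jV\leq C\delta^{\sigma/4}m|\log\delta|=o(m).$$
Clearly $\varphi(0)=0$. Differentiating Lemma \ref{lem:bubble}$(c)$ with respect to the width or the center of the bubble gives $\varphi'(0)=0$. Finally, for $0\leq\tau\leq1$,
$$|\varphi''(\tau)|\leq C\sum_i\int_{M_i}t^{2s+i-2}V^2\leq C\sum_i\int_{M_i}t^{i-2}\omega_j^2=o(m).$$
Thus the first term is $o(m)$.

In the second term we move all derivatives onto $\eta Z$. Replacing $g_\xi$ by $g_0$ produces an error of at most
$$C\sum_i\int_{M_i\cap\{|x|\leq2R\}}t^{s+i-2}V(1+\omega_j)=o(m).$$
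Since $Z$ solves the linearized Euclidean problem, what remains is $-\int v\,(2\nabla\eta\cdot\nabla Z+Z\Delta\eta)$. On the support of $\nabla\eta$ we have $v=w(\xi)-P_j+o(1)$. There $Z=\alpha m|x|^{2-n}+O(m\delta|x|^{1-n})$ if $\gamma=0$, and $Z=O(m\delta|x|^{1-n})$ otherwise. These expansions can be differentiated. As
$$\int_{\hn}\big(2\nabla\eta\cdot\nabla|x|^{2-n}+|x|^{2-n}\Delta\eta\big)=\kappa,$$
the second term is $-\alpha\kappa m(w(\xi)-P_j)+o(m)$ if $\gamma=0$, and $o(m)$ otherwise. The lemma follows from \eqref{eq:test}.
\end{proof}

\begin{proposition}\label{prop:F}
We have
\begin{align}
\partial_{m_j}F&=\kappa\big(w(\xi_j)-P_j\big)+o(1),\label{eq:dF}\\
F&=J(w)-\mu+\kappa\sum_jm_j\big(w(\xi_j)-\tfrac12P_j\big)+o(A).\label{eq:F}
\end{align}
Moreover, $|c_{j\beta}|\leq C(|m_j\partial_{m_j}F|+\delta_j|\nabla_{\xi_j}F|)$, and $\partial_wF=0$ if and only if $e=0$. Consequently, $u_z$ solves \eqref{P} if and only if $z$ is a critical point of $F$.
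\end{proposition}

\begin{proof}
Along any variation of $z$, we have $\dot F=\sum c_{l\beta}\ell_{l\beta}(\dot u)+\int e\dot u$.

First vary the $j$-th bubble by $\delta_j\partial_{\delta_j}=\alpha m_j\partial_{m_j}$ (the case $\gamma=0$), or by $\delta_j$ times the $\gamma$-th unit tangent vector at $\xi_j$. Differentiating the constraints gives $\int e\dot u=0$, $\ell_{l\beta}(\dot u)=0$ for $l\neq j$, and
$$\ell_{j\beta}(\dot u)=-\ell_{j\beta}(\dot U_j)-\dot\ell_{j\beta}(u+U_j)=-\int\zeta_\beta Z_\gamma+o(1).$$
So these $n$ derivatives of $F$ form the vector $-(\mathrm{Id}+o(1))(c_{j\beta})_\beta$. This gives the bound on $c_{j\beta}$ and, with Lemma \ref{lem:mult}, formula \eqref{eq:dF}.

Next vary $w$, assuming $E\neq\{0\}$. Now $\ell_{l\beta}(\dot u)=0$ for all $l,\beta$. The constraint $\pi_wu=0$ says that $u-\tau w\in E^\perp$ for some $\tau=1+o(1)$. Hence $\dot F=\tau\int e\dot w$. By Lemma \ref{lem:Y}$(a)$, this vanishes for all $\dot w$ exactly when $e=0$.

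Finally, fix $k,w,\xi$ and multiply all masses by $\tau\in(0,1]$. This preserves admissibility. Testing the equation for $\phi$ with $\phi$ gives $\|\phi\|_{H^1}^2\leq C\sum_i\int_{M_i}\omega\,\omega^{(i)}$. This tends to $0$ as $\tau\to0$, by Lemma \ref{lem:weights}$(c)$. The bubbles concentrate at distinct points, so $F\to J(w)-\mu$. Integrating \eqref{eq:dF} with respect to $\tau$ gives \eqref{eq:F}.
\end{proof}

A bounded number of very small bubbles cannot be in equilibrium.

\begin{lemma}\label{lem:many}
Along any sequence of critical points of $F$ with $k\geq1$ and $A\to0$, we have $k\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $k$ is constant along a subsequence, and let $m_1$ be the largest mass. Dilate the coordinates at $\xi_1$ by the factor $\delta_1^{-1/2}$, and pass to a further subsequence. Let $I$ be the set of indices $j$ for which the dilated center converges to some $\bar\xi_j\in\R^{n-1}$ and $m_j/m_1\to\bar m_j>0$. By admissibility, these points are distinct. By \eqref{eq:dF}, $P_1\geq w_-/2$, so $I$ has at least two elements. We claim that
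\begin{equation}\label{eq:force}
\sum_{l\in I\smallsetminus\{j\}}\bar m_l\frac{\bar\xi_j-\bar\xi_l}{|\bar\xi_j-\bar\xi_l|^n}=0\qquad\text{for every }j\in I.
\end{equation}
This is impossible when $\bar\xi_j$ is a vertex of the convex hull of these points, so the claim proves the lemma.

Fix $j\in I$. Write $\tilde g$ for $g_{\xi_j}$ in its Fermi coordinates, and $\tilde u:=u_z/\lambda_{\xi_j}$. Move $\xi_j$ in a unit tangent direction $\mathbf e$, and let $\dot g$ be the derivative of $g_\xi$, read in its own coordinates. By $(F)$, $\dot g=O(|x|^s)$. All the $g_\xi$ are conformal to $g$, so $\dot g=\mathcal L_Y\tilde g+\psi\tilde g$ for a function $\psi$ and a vector field $Y$ tangent to the boundary, with $Y(0)=\mathbf e$.

Let $\eta$ be a radial cut-off function at scale $r:=\sqrt{\delta_1}$, equal to $1$ near $0$ and supported in the ball concentric with $D_j$ of half its radius. Since $\tilde u$ is a solution, $\cS_{\tilde g}(\tilde u)$ annihilates $\mathcal L_{\eta Y}\tilde g+\eta\psi\tilde g$. That is,
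\begin{equation}\label{eq:poh}
\cS_{\tilde g}(\tilde u)[\eta\dot g]+\cS_{\tilde g}(\tilde u)[d\eta\otimes Y^\flat+Y^\flat\otimes d\eta]=0.
\end{equation}

On $D_j$, the function $v=\tilde u+U_{\delta_j}$ satisfies $|v|\leq C(1+\omega_j)\leq CV_j$. Its interior and boundary equations have right-hand sides $O(t_j^{i-2}(1+\omega_j))$. By Caccioppoli's inequality, $t_j|\nabla v|$ obeys the same bound as $v$ in the quadratic mean over the sets where $t_j$ has a given dyadic size. Comparing with $\cS_{g_0}(U_{\delta_j})[\eta\dot g]=0$, we bound the first term of \eqref{eq:poh} by
$$C\sum_i\int_{M_i\cap D_j}\big(t_j^{2s+i-2}V_j^2+t_j^{s+i-2}V_j(1+\omega_j)\big)=o(m_j)=o(r^{n-2}).$$

After the dilation, $\tilde u$ converges on the support of $\nabla\eta$, uniformly and in $H^1$, to
$$\bar u=\text{const}-\sum_{l\in I}\bar m_l|x-\bar\xi_l|^{2-n}.$$
So the second term of \eqref{eq:poh}, divided by $r^{n-3}$, converges to
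$$\int_{\hn}\Big(\tfrac12|\nabla\bar u|^2\partial_{\mathbf e}\eta-\partial_{\mathbf e}\bar u\,\nabla\bar u\cdot\nabla\eta\Big),$$
where $\eta$ now denotes the dilated cut-off function. This integral must therefore vanish. It is a nonzero multiple of the $\mathbf e$-derivative at $\bar\xi_j$ of the regular part of $\bar u$, and \eqref{eq:force} follows.
\end{proof}

\section{Multiple nodal solutions}\label{sec:proof}

Fix a small $\eps>0$. For configurations with $k$ bubbles, set
$$\Theta:=\max\Big\{\frac A\eps,\ \max_j\frac{P_j}\Lambda\Big\},\qquad\cP:=\{z:\Theta<4\},\qquad\tau_1:=\frac{\kappa w_-\eps}{32}.$$
By \eqref{eq:dF} and \eqref{eq:F},
$$\sum_jm_j\partial_{m_j}F=2\big(F-J(w)+\mu\big)-\kappa\sum_jm_jw(\xi_j)+o(A).$$
Hence, if $\eps$ is small enough, the following hold on $\cP$ for every $k$:
\begin{align}
&\partial_{m_j}F<0&&\text{if }P_j\geq\Lambda/2,\label{eq:w1}\\
&\textstyle\sum_jm_j\partial_{m_j}F<0&&\text{if }A\geq\eps/2\text{ and }F\leq2\tau_1,\label{eq:w2}\\
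&J(w)-\mu\leq C\eps<\varrho/2&&\text{if }F\leq2\tau_1.\label{eq:w3}
\end{align}

We now define two sets that link. Take a smooth triangulation of $\Sigma$, send its vertices to points of $\R^{n-2}$ in general position, and extend affinely to a map $\Xi:\Sigma\to\R^{n-2}$. A fiber of $\Xi$ meets each simplex in at most a segment. So it is covered by $C/r$ balls of radius $r$, for every $r\leq1$. Let
$$\cT:=\{z\in\cP:\ w=w_0,\ \ \Xi(\xi_1)=\dots=\Xi(\xi_k),\ \ m_1=\dots=m_k\}.$$

\begin{lemma}\label{lem:T}
If $k$ is large enough, then $F\leq\tau_1$ on $\cT$.
\end{lemma}

\begin{proof}
Let $z\in\cT$. By the covering property and the Cauchy--Schwarz inequality, at least $ck^2r-k$ pairs $j\neq l$ satisfy $d(\xi_j,\xi_l)\leq2r$. Integrating against $r^{-2}dr$ over $C/k\leq r\leq1$ gives $\sum_{j\neq l}d(\xi_j,\xi_l)^{-1}\geq ck^2\log k$. Since $n\geq3$,
$$4\Lambda>\frac1k\sum_jP_j=\frac A{k^2}\sum_{j\neq l}d(\xi_j,\xi_l)^{2-n}\geq cA\log k.$$
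So \eqref{eq:F} gives $F\leq CA\leq C/\log k$.
\end{proof}

Fix such a $k$ of the form $2^N$. Label the bubbles by the leaves $j=(j_1,\dots,j_N)\in\{\pm1\}^N$ of a binary tree. Its $k-1$ inner nodes are the words $I$ of length $|I|<N$. We write $j|i$ for the word $(j_1,\dots,j_{i-1})$. Identify a patch of $\Sigma$ with the unit ball of $\R^{n-1}$, and let
$$X:=\cY\times\big(\mathbb S^{n-2}\times(-1,1)\big)^{k-1}.$$
Define $\iota:X\to\cP$ by sending $(w,(v_I,s_I)_I)$ to the configuration with the same $w$ and
$$\xi_j:=\sum_{i=1}^N4^{-i}j_iv_{j|i},\qquad m_j:=A_0\prod_{i=1}^N\frac{1+j_is_{j|i}}2.$$
The centers stay a positive distance apart, and $A=A_0$. So, for $A_0$ small, $\cD:=\iota(X)$ lies in $\{\Theta\leq1\}$ and satisfies $P_j\leq w_-$ for all $j$. By \eqref{eq:F}, there is $\tau_0\in(0,\tau_1)$ such that
\begin{equation}\label{eq:D}
F\geq\tau_0\quad\text{on }\cD.
\end{equation}

\begin{lemma}\label{lem:link}
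Let $(\varphi_t)_{t\in\R}$ be a flow on $\cP$ that commutes with permutations of the bubbles and is stationary where $J(w)\geq\mu+\varrho/2$. Assume that it changes each $\log m_j$ at a bounded rate. Then $\varphi_t(\cT)\cap\cD\neq\emptyset$ for every $t$.
\end{lemma}

\begin{proof}
The automorphism group $\Gamma$ of the tree has order $2^{k-1}$ and permutes the bubbles. It acts on families indexed by the inner nodes: it permutes the entries, and changes the sign of an entry when it swaps the two children of that node. This defines actions on $X$ and on $(\R^{n-1})^{k-1}$, and $\iota$ is equivariant. The action on $X$ is free, as one sees from a node of least depth at which a swap occurs.

Define an equivariant map $\Psi:\cP\to(\R^{n-1})^{k-1}$ by
$$\Psi_I(z):=\sum_{j\text{ below }I}j_{|I|+1}\,\big(\Xi(\xi_j),m_j\big).$$
It vanishes exactly when all the pairs $(\Xi(\xi_j),m_j)$ coincide. So we need a point of $X$ at which $(w,\Psi)\circ\varphi_{-t}\circ\iota=(w_0,0)$. This is the intersection of two sections of a bundle over $X/\Gamma$, whose fiber $\cY\times(\R^{n-1})^{k-1}$ has the same dimension as $X$.

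For $t$ in a bounded interval, the intersections stay in a compact set. Indeed, their $w$-components satisfy $J(w)\leq\mu+\varrho/2$, and the ratios of their masses are bounded, which keeps each $s_I$ away from $\pm1$. Thus the intersection number modulo $2$ is defined and independent of $t$.

At $t=0$, every intersection has $w=w_0$ and all $s_I=0$, whatever $\Xi$ is. So we may deform $\Xi$ linearly, on the patch, to the projection $\Xi_0:\R^{n-1}\to\R^{n-2}$. Then $\Psi_I\circ\iota=(a_I\Xi_0v_I,\,b_Is_I)$, where $a_I$ is a positive constant and $b_I>0$ is the total mass below $I$. There are $2^{k-1}$ intersections, all transversal, and they form one $\Gamma$-orbit. Hence the intersection number is $1$.
\end{proof}

\begin{proposition}\label{prop:crit}
For every small $\eps>0$, there is an admissible configuration with at least one bubble that is a critical point of $F$ and satisfies $A\leq3\eps$ and $J(w)\leq\mu+C\eps$.
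\end{proposition}

\begin{proof}
Let $\cZ:=\{z\in\cP:\tau_0/2\leq F\leq2\tau_1,\ \Theta\leq3\}$.

\underline{Step 1}: \emph{There is a sequence in $\cZ$ along which $\partial_wF=0$, $\nabla_\xi F=0$ and $\sum_j|m_j\partial_{m_j}F|\to0$.}

Suppose not. Then, by a partition of unity and averaging, there are $\gamma>0$ and a smooth permutation-invariant vector field $X_1$ on $\cP$ such that
$$|X_1\log m_j|\leq1\quad\text{for all }j,\qquad X_1F\leq-\gamma\quad\text{on }\cZ.$$
Define also
$$X_2:=\sum_j\Big[\Big(\frac{P_j}\Lambda-\frac12\Big)^++\Big(\frac A\eps-\frac12\Big)^+\Big]m_j\partial_{m_j}.$$
This field only increases the masses. By \eqref{eq:w1} and \eqref{eq:w2}, $X_2F\leq0$ on $\cZ$, with strict inequality where $\Theta\geq1$.

Let $\chi$ be a cut-off function of $\Theta$, equal to $1$ for $\Theta\leq1$ and to $0$ for $\Theta\geq2$. Let $\tilde\chi$ be a cut-off function of $(F,\Theta)$, supported in $\cZ$ and equal to $1$ on $\{\tau_0\leq F\leq\tau_1,\ \Theta\leq2\}$. Consider the locally Lipschitz field
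$$\tilde\chi\,\big(\chi X_1+(1-\chi)X_2\big).$$
It changes each $\log m_j$ at a bounded rate. By \eqref{eq:w3}, a subset of $\cZ$ on which the masses are bounded below is relatively compact in $\cP$. So the flow $\varphi_t$ of this field is complete, and it satisfies the hypotheses of Lemma \ref{lem:link}.

The open set $\cE:=\{F<\tau_0\}\cup\{\Theta>2\}$ is forward invariant. Indeed, $F$ never increases, and where $\Theta>2$ the centers are fixed and the masses do not decrease. By \eqref{eq:D}, $\cE\cap\cD=\emptyset$.

We claim that every trajectory starting in $\cT$ enters $\cE$. One that does not stays in $\{\tau_0\leq F\leq\tau_1,\ \Theta\leq2\}$, by Lemma \ref{lem:T}. Along it, $\frac d{dt}F\leq-\gamma\chi$, so $\int_0^\infty\chi\,dt<\infty$. As $\frac d{dt}\log m_j\geq-\chi$, its masses are bounded below. So it stays in a compact set on which $\frac d{dt}F<0$, which is absurd.

The set $\cT\smallsetminus\cE$ is compact, because on it the masses are equal and $CA\geq F\geq\tau_0$. Hence $\varphi_t(\cT)\subset\cE$ for large $t$. This contradicts Lemma \ref{lem:link}.

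\underline{Step 2}: \emph{Passage to the limit.} By Proposition \ref{prop:F}, the sequence of Step 1 has $e=0$ and $c_{j\beta}\to0$. By \eqref{eq:w3}, we may assume that $w\to w^*\in\cY$, $\xi_j\to\xi_j^*$ and $m_j\to m_j^*\geq0$.

Suppose that all the $m_j^*$ vanish. Then $|e_w|\leq CA\to0$, so $J(w^*)=\mu$ by Lemma \ref{lem:Y}$(c)$. Now \eqref{eq:F} gives $F\to0$, contradicting $F\geq\tau_0/2$.

Let $z^*$ consist of $w^*$ and the bubbles with $m_j^*>0$. Since $\Theta\leq3$, their centers are distinct and $z^*$ is admissible. As $k$ is fixed and $|u_z|\leq C(1+\sum V_j)$, the functions $u_z$ are bounded in $L^p(M)$ and $L^q(\partial M)$. By \eqref{aux}, they are bounded in $H^1(M)$. A weak limit $u$ solves \eqref{P}.

For the discarded bubbles, $U_j$ and $\omega_j$ tend to $0$ almost everywhere. So $u$ satisfies the constraints in \eqref{aux} and the bound $\|u-W\|_*\leq C_1$ associated with $z^*$. By uniqueness, $u=u_{z^*}$. Hence $z^*$ is a critical point.
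\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps\to0$ in Proposition \ref{prop:crit}. We obtain solutions $u=u_z$ with $A\to0$ and $J(w)\to\mu$. Along a subsequence, $w$ converges to a positive solution. By Lemma \ref{lem:many}, the number $k$ of bubbles tends to infinity. So \eqref{eq:F} and Lemma \ref{lem:bubble}$(b)$ give
$$J(u)=\mu+k\mu_\infty+o(1)\to\infty.$$
Lemma \ref{lem:weights} and $\|\phi\|_*\leq C_1$ give
$$u\leq w+o(1)\ \text{ on }M,\qquad u(\xi_j)\leq-\frac c{m_j},\qquad\int_M|u-w|+\int_\Sigma|u-w|\leq CA.$$
In particular, $u$ changes sign on $\Sigma$. The remaining assertions follow as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Assume \eqref{ab}. By Lemma \ref{lem:bubble}$(a)$, the solution $1$ on $\B$ is nondegenerate among even functions. The proof of Theorem \ref{thm:main} applies without change to the quotient $\B/\{\pm1\}$, with $\Sigma=\partial\B/\{\pm1\}$. Indeed, the only singular point of the quotient is interior and lies outside the supports of the $U_j$. The elliptic estimates and the Green function are inherited from the even functions on $\B$.

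Assumptions $(F)$ and $(P_1)$ hold on the quotient. So there are even sign-changing solutions on $\B$ with arbitrarily large energy. Multiplied by $U$, they solve \eqref{H} and have the same energy.

Now assume that \eqref{ab} fails, so that $a\leq0$, and let $u$ solve \eqref{H}. Testing with $u$ gives
\begin{equation}\label{eq:nehari}
\int_{\hn}|\nabla u|^2+|a|\int_{\hn}|u|^p=b\int_{\partial\hn}|u|^q.
\end{equation}
If $b\leq0$, then $u=0$. Otherwise $b^2+\frac{n-2}na\leq0$. Regularity on the conformally equivalent Euclidean ball gives $u=O(|x|^{2-n})$ and $\nabla u=O(|x|^{1-n})$. So we may test with $\partial_nu$, and we find
$$\int_{\partial\hn}|\nabla_{x'}u|^2=\Big(b^2+\frac{n-2}na\Big)\int_{\partial\hn}|u|^p\leq0.$$
Thus $u=0$ on $\partial\hn$, and \eqref{eq:nehari} gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escobar}]
If $M$ is conformally equivalent to the Euclidean ball, apply Theorem \ref{thm:model}. Otherwise, the quotient $\inf Q_g(u)/\|u\|^2_{L^q(\partial M)}$ is strictly smaller than that of the ball. This is due to Escobar \cite{e} for $n=3$, for $n=4,5$ with umbilic boundary, and in case $(iii)$. It is due to Marques \cite{m2} for $n=4,5$ with nonumbilic boundary. In case $(ii)$ it is due to Almaraz \cite{al} for $n=6,7,8$, and to Marques \cite{m1} for $n=9$.

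This inequality is equivalent to $\mu<\mu_\infty$, so $(P_2)$ holds. Assumption $(F)$ holds in all three cases, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} S. Almaraz, \emph{An existence theorem of conformal scalar-flat metrics on manifolds with boundary}, Pacific J. Math. \textbf{248} (2010), 1--22.

\bibitem{aw} S. Almaraz and S. Wang, \emph{Energy bounds of sign-changing solutions to Yamabe equations on manifolds with boundary}, Nonlinear Anal. \textbf{225} (2022), 113131.

\bibitem{ah} B. Ammann and E. Humbert, \emph{The second Yamabe invariant}, J. Funct. Anal. \textbf{235} (2006), 377--412.

\bibitem{bc} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{br} S. Brendle, \emph{Convergence of the Yamabe flow for arbitrary initial energy}, J. Differential Geom. \textbf{69} (2005), 217--278.

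\bibitem{poly} \emph{Broken radial profiles and polygonal solutions for the fractional Yamabe equation}, preprint, arXiv:2612.28945.

\bibitem{crs} X. Chen, Y. Ruan and L. Sun, \emph{The Han--Li conjecture in constant scalar curvature and constant boundary mean curvature problem on compact manifolds}, Adv. Math. \textbf{358} (2019), 106854.

\bibitem{ch} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

\bibitem{cpp1} M. Clapp, B. Pellacci and A. Pistoia, \emph{Sign-changing solutions to the Yamabe problem on manifolds with boundary}, arXiv:2511.10553.

\bibitem{cap} M. Clapp, B. Pellacci and A. Pistoia, \emph{Sign-changing solutions to the Yamabe problem on a spherical cap}, arXiv:2605.29045.

\bibitem{cpp2} M. Clapp, B. Pellacci and A. Pistoia, \emph{A least-energy nodal solution for the Yamabe problem with negative mean curvature on the boundary}, arXiv:2611.39013.

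\bibitem{cmr} S. Cruz-Bl\'azquez, A. Malchiodi and D. Ruiz, \emph{Conformal metrics with prescribed scalar and mean curvature}, J. Reine Angew. Math. \textbf{789} (2022), 211--251.

\bibitem{dmpp} M. del Pino, M. Musso, F. Pacard and A. Pistoia, \emph{Large energy entire solutions for the Yamabe equation}, J. Differential Equations \textbf{251} (2011), 2568--2597.

\bibitem{d} W. Y. Ding, \emph{On a conformally invariant elliptic equation on $\mathbb R^n$}, Comm. Math. Phys. \textbf{107} (1986), 331--335.

\bibitem{e} J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. (2) \textbf{136} (1992), 1--50.

\bibitem{gm} D. Garrido and M. Musso, \emph{Entire sign-changing solutions with finite energy to the fractional Yamabe equation}, Pacific J. Math. \textbf{283} (2016), 85--114.

\bibitem{g} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

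\bibitem{hl} Z.-C. Han and Y. Y. Li, \emph{The existence of conformal metrics with constant scalar curvature and constant boundary mean curvature}, Comm. Anal. Geom. \textbf{8} (2000), 809--869.

\bibitem{hls} P. T. Ho, J. Lee and J. Shin, \emph{The second generalized Yamabe invariant and conformal mean curvature flow on manifolds with boundary}, J. Differential Equations \textbf{274} (2021), 251--305.

\bibitem{hp} P. T. Ho and J. Pyo, \emph{The second Yamabe invariant with boundary}, Adv. Nonlinear Anal. \textbf{13} (2024).

\bibitem{m1} F. C. Marques, \emph{Existence results for the Yamabe problem on manifolds with boundary}, Indiana Univ. Math. J. \textbf{54} (2005), 1599--1620.

\bibitem{m2} F. C. Marques, \emph{Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary}, Comm. Anal. Geom. \textbf{15} (2007), 381--405.

\bibitem{me} Y. Memarian, \emph{On Gromov's waist of the sphere theorem}, J. Topol. Anal. \textbf{3} (2011), 7--36.

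\bibitem{rv} F. Robert and J. V\'etois, \emph{Sign-changing solutions to elliptic second order equations: glueing a peak to a degenerate critical manifold}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 693--716.

\bibitem{wz} X.-J. Wang and X. Zhang, \emph{Infinitely many positive solutions to the critical Neumann problem by minimax principle}, arXiv:2612.40187.

\bibitem{wy} J. Wei and S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. \textbf{258} (2010), 3048--3081.

\end{thebibliography}

\end{document}
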